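\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}

\title{Polynomial Lyapunov Functions Recover the Decay Rate and the Overshoot of Exponentially Stable Systems on Bounded Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peet showed that a $C^{n+2}$ vector field on $\R^n$ whose solutions satisfy $|x(t)|\le\mu e^{-\delta t}|x(0)|$ on a ball has a polynomial Lyapunov function there. The estimate which that function proves can be much weaker than the one assumed. We show that, for every $\epsilon>0$, some polynomial proves the same rate $\delta$ with overshoot $\mu+\epsilon$. If $\delta$ is below the decay rate of the linearization, the field need only be continuous, and differentiable at the origin. If the two rates are equal, $C^{2,1}$ regularity suffices and no lower H\"older class does. For $C^3$ fields and rates below that of the linearization, degree $O(\epsilon^{-1/2})$ is enough. A planar polynomial system shows that this order is optimal. The degree bound comes from an approximation theorem for high powers of a Lipschitz function which preserves differential inequalities.
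\end{abstract}

\section{Introduction}

The theorem of Weierstrass says that polynomials can approximate any continuous function on a compact set. The theorem of Jackson says what degree is needed for a given accuracy~\cite{timan}. A homogeneous counterpart says that every norm is close to a root of a form of high degree~\cite{barvinok}. Such forms yield nonconservative stability tests for uncertain linear systems~\cite{chesi}.

Polynomial optimization has made the same questions relevant to Lyapunov functions for
\[
\dot x(t)=f(x(t)),\qquad f:\R^n\to\R^n .
\]
Peet~\cite{peet} proved that if $f\in C^{n+2}$ and $|x(t)|\le\mu e^{-\delta t}|x(0)|$ for initial states in a ball, then there is a polynomial Lyapunov function with quadratic bounds on that ball. For polynomial $f$, Peet and Papachristodoulou~\cite{pp} obtained a sum of squares and bounded its degree. Zhao, Zhao and Gan~\cite{zzg} showed that the worst-case degree is exponential in the ratio of the Lipschitz constant to $\delta$. There are also versions for rational stability~\cite{leth} and for regions of attraction~\cite{jones}. These theorems do not return the constants $\mu$ and $\delta$.

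Nonpolynomial Lyapunov functions which reproduce a given estimate to any accuracy were constructed by Gr\"une~\cite{grune} and by Jagt and Peet~\cite{jagt}. The latter paper is the closest to ours. It proposes to search for a polynomial $v$ with
\[
|x|^{2m}\le v(x)\le\mu^{2m}|x|^{2m},\qquad \nabla v\cdot f\le-2m\delta v .
\]
It proves that this test is sufficient and gives numerical evidence of its accuracy. Auxiliary functions are also known to give sharp bounds on peaks over a finite time horizon~\cite{fantuzzi}. We know of no earlier result showing that the polynomial test above is lossless, or determining how fast it converges.

Our main result, Theorem~\ref{thm:main}, does both. Polynomials attain the rate $\delta$ exactly and the overshoot $\mu$ to any accuracy, on any compact part of the region of attraction and under much less smoothness than in~\cite{peet}. For a $C^3$ field, initial states in a ball, and any rate below that of the linearization, polynomials of degree $d$ determine the overshoot to within $O(d^{-2})$. Proposition~\ref{prop:lower} shows that $d^{-2}$ is the true worst-case order. Proposition~\ref{prop:reg} shows that the smoothness conditions for existence are sharp.

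The approximation results are in Section~\ref{sec:approx}. In Section~\ref{sec:poly} we apply them to two different nonsmooth Lyapunov functions, one for existence and one for the degree. Section~\ref{sec:stab} contains the converse theorem and the examples.

\section{Notation and Background}

We write $|\cdot|$ for the Euclidean norm and $c,C$ for positive constants which may change from line to line. The $C^{1,1}$ norm of a function bounds the function, its gradient, and the Lipschitz constant of its gradient. We use three classical facts.
\begin{enumerate}
\item[(F1)] Polynomials are dense in $C^k$ of a closed ball.
\item[(F2)] If $\psi\ge0$ is $C^{1,1}$ on a ball, then $|\nabla\psi|\le C\sqrt\psi$ on the concentric ball of half the radius, so $\sqrt\psi$ is Lipschitz there. The constant depends only on the radius and the $C^{1,1}$ norm.
\item[(F3)] For a nonempty closed set $Z$ in a Euclidean space there is a function $d_Z$, smooth off $Z$, with $c\dist(\cdot,Z)\le d_Z\le C\dist(\cdot,Z)$ and $|\nabla^id_Z|\le C\dist(\cdot,Z)^{1-i}$ for $i=1,2$ \cite[Ch.~VI, Thm.~2]{stein}.
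\end{enumerate}

Throughout, $f$ is continuous, $f(0)=0$, and $K$ is a compact neighborhood of the origin. When we call $K$ a ball, it is centered at the origin. Solutions need not be unique. For $\mu\ge1$ and $\delta>0$, the system is \emph{$(\mu,\delta)$-stable on $K$} if every solution with $x(0)\in K$ satisfies
\[
|x(t)|\le\mu e^{-\delta t}|x(0)|\qquad\text{for all }t\ge0 .
\]
In that case let $\cA$ be the set of points from which every solution tends to $0$. This set is open. The solutions from a compact subset of $\cA$ converge uniformly and remain in a compact forward invariant subset of $\cA$ \cite[Ch.~7]{gst}.

\begin{defn}
Let $\Omega\supset K$ be compact and put $\cL v=\nabla v\cdot f+2m\delta v$. A polynomial $v$ \emph{certifies $(\mu,\delta)$ on $(K,\Omega)$, with order $2m$}, if
\[
v\ge|x|^{2m}\ \text{ and }\ \cL v\le0\ \text{ on }\Omega,\qquad v\le\mu^{2m}|x|^{2m}\ \text{ on }K .
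\]
\end{defn}

If $\Omega$ contains the solutions from $K$, a certificate proves $(\mu,\delta)$-stability, because $e^{2m\delta t}v(x(t))$ is nonincreasing. The order of a certificate is at most its degree.

When $f$ is differentiable at $0$, let $A$ be its Jacobian there and define
\[
\delta_*=-\max\{\operatorname{Re}\lambda:\lambda\in\operatorname{spec}A\},\qquad B=A+\delta I,\qquad \|x\|_B=\sup_{t\ge0}|e^{tB}x| .
\]
For a $(\mu,\delta)$-stable system, variation of constants gives
\begin{equation}\label{eq:lin}
e^{\delta t}x(t)=e^{tB}x(0)+o(|x(0)|)
\end{equation}
uniformly on bounded time intervals. Hence $|x|\le\|x\|_B\le\mu|x|$ and $\delta\le\delta_*$.

\section{Approximation of Lipschitz Functions}\label{sec:approx}

The Lyapunov functions which give the best constants have corners, so their gradients cannot be approximated uniformly by continuous functions. One-sided bounds on a directional derivative can still be preserved. We first prove this without a degree bound.

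\begin{lem}\label{lem:soft}
Let $U$ be locally Lipschitz on $\R^n$ and equal to a polynomial $p$ near $0$. Suppose $\cL U\le\psi$ almost everywhere in a neighborhood of $\Omega$, with $\psi$ continuous. For all $k\ge1$ and $\eta>0$ there is a polynomial $v$ with $|v-U|\le\eta|x|^k$ and $\cL v\le\psi+\eta|x|^k$ on $\Omega$.
\end{lem}

\begin{proof}
Write $U=p+|x|^{2k}b$, where $b$ is locally Lipschitz and vanishes near $0$. Away from $0$, the hypothesis bounds $\nabla b\cdot f$ above by a continuous function. Let a subscript $\tau$ denote mollification at scale $\tau$. Since $\nabla b$ is locally bounded and $f$ is continuous, both $b_\tau-b$ and $\nabla b_\tau\cdot f-(\nabla b\cdot f)_\tau$ tend to $0$ uniformly on $\Omega$. Also $b_\tau=0$ on a fixed neighborhood of $0$. So for small $\tau$ the function $p+|x|^{2k}b_\tau$ satisfies both conclusions with $\eta/2$. By (F1), replace $b_\tau$ by a polynomial which is close to it in $C^1$. The new errors are small multiples of $|x|^{2k-1}$.
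\end{proof}

For the degree bound we must let $m$ grow, and approximate a $2m$-th power by a polynomial of degree $O(m)$ which vanishes to order $2m$. We do this in polar coordinates $x=r\theta$, on the cylinder $X=\R\times S^{n-1}\subset\R^{n+1}$. Points of $X$ are written $\xi=(r,\theta)$ and $z=(r_0,\theta_0)$, and we set $D=|\xi-z|$. Gradients on $X$ are tangential. (If $n=1$, then $X$ has two components at distance $2$, and the Taylor estimates below are trivial between them.)

The group $\R\times O(n)$ acts on $X$ by $\gamma\xi=(r+a,O\theta)$, where $\gamma=(a,O)$. Put $|\gamma|^2=a^2+\|O-I\|^2$, with the Frobenius norm. Then $|\gamma|$ is subadditive and invariant under inversion and conjugation, and $|\gamma\xi-\xi|\le|\gamma|$. Any $\xi$ is carried to any $z$ by some $\gamma$ with $|\gamma|\le2D$.

\begin{defn}
Let $n_0$ be the dimension of the group and $q=n_0+1$. For $0<h\le1$ let $\kappa_h$ be the probability density, with respect to Haar measure, which is proportional to $(1+|\gamma|^2/h^2)^{-q}$. The \emph{average} of a function $b$ on $X$, and its \emph{tangent} at $z$, are
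\[
b_h(\xi)=\int b(\gamma\xi)\kappa_h(\gamma)\,d\gamma,\qquad
\ell_z[b](\xi)=b(z)\,\theta_0\cdot\theta+\nabla b(z)\cdot(\xi-z).
\]
\end{defn}

The tangent is linear in $b$ and satisfies $\ell_z[b\circ\gamma](\xi)=\ell_{\gamma z}[b](\gamma\xi)$. It differs from the first order Taylor polynomial by $\frac12b(z)|\theta-\theta_0|^2$. If $b(r,\theta)$ is a norm evaluated at $\theta$, then $\ell_z[b]$ is a supporting linear functional, so $|\ell_z[b]|\le b$.

The slow decay of $\kappa_h$ makes averages of nonnegative functions vary slowly. This is part (c) of the next lemma.

\begin{lem}\label{lem:avg}
Let $b$ be measurable with at most quadratic growth. Then $b_h$ is smooth, and:
\begin{enumerate}
\item[(a)] $(b\circ\gamma)_h=b_h\circ\gamma$.
\item[(b)] $\int|\gamma|^2\kappa_h\le Ch^2$, and $\int(\gamma z)\kappa_h=(r_0,\bar O\theta_0)$ for a matrix $\bar O=I+O(h^2)$.
\item[(c)] If $b\ge0$, then $|\ell_z[b_h](\xi)-b_h(\xi)|\le C(D/h)(1+D/h)^{2q}\,b_h(\xi)$.
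\item[(d)] If $b(z)=e\cdot(z-\xi)$ for a vector $e$, then $|\ell_z[b_h](\xi)|\le C|e|(h^2+D^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $b_h(\gamma'\xi)=\int b(\gamma\xi)\kappa_h(\gamma\gamma'^{-1})\,d\gamma$, which gives smoothness. Part (a) is the conjugation invariance of $\kappa_h$.

The set $\{|\gamma|\le t\}$ has measure at most $Ct^{n_0}$, and at least $ct^{n_0}$ if $t\le1$. Since $2q>n_0+2$, the moment bound in (b) follows. The rest of (b) follows from symmetry under inversion and the identity $O+O^T-2I=-(O-I)^T(O-I)$.

For (c), note that $\kappa_h(\gamma\gamma'^{-1})\le(1+|\gamma'|/h)^{2q}\kappa_h(\gamma)$. Thus $b_h(z)\le(1+2D/h)^{2q}b_h(\xi)$, and likewise with $z$ and $\xi$ exchanged. In particular $|\nabla b_h|\le4q\,b_h/h$. Inserting these bounds into the definition of $\ell_z$ gives (c).

In (d), part (b) shows that $b_h$ is the restriction of an affine function, with $|b_h(\xi)|\le C|e|h^2$ and $|b_h(z)|\le C|e|(h^2+D)$. The component of $\xi-z$ normal to $X$ at $z$ is $O(D^2)$. Hence $\ell_z[b_h](\xi)-b_h(\xi)=O(|e|D^2)$.
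\end{proof}

We can now prove the main approximation theorem. Its error is $O(m^{-1})$ everywhere, and $O(m^{-2})$ at points where the corners are small. The idea is to add up high powers of tangents against a Jackson kernel~\cite{timan}.

\begin{thm}\label{thm:approx}
Fix an integer $J\ge1$ and numbers $C_0,R\ge1$. Let $F$ be a vector field and $\varrho$ a function on $X$, both with $C^{1,1}$ norm at most $C_0$. Let $w:X\to[1,C_0]$ be $C_0$-Lipschitz, with $Fw+\varrho w\le0$ almost everywhere. Suppose that for almost all $z$ and all $\xi$,
\begin{equation}\label{eq:support}
|\ell_z[w](\xi)|\le w(\xi)+\Bigl(\frac1{16J}+C_0r_0^2\Bigr)|\theta-\theta_0|^2+C_0(r-r_0)^2 .
\end{equation}
Put $k=q+n+1$, $l=kj$, $N=2Jl$ and $m=(J+1)l$. For every integer $j\ge j_0$ there is a smooth $H:X\to\R$ with the following properties.
\begin{enumerate}
\item[(a)] $r^{2m}H(r,\theta)=\cH(r,r\theta)$, where $\cH(r,x)$ is entire on $\mathbb C^{1+n}$ and $|\cH|\le e^{Cm}$ for $|r|,|x|\le4R$.
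\item[(b)] Let $\xi=(r,\theta)$ with $|r|\le R$. Suppose $\sigma\ge0$ and $p\in\R^{n+1}$ satisfy
\begin{equation}\label{eq:corner}
|\nabla w(z)-p|\le\sigma+C_0|z-\xi|\qquad\text{for almost all }z .
\end{equation}
Then $H(\xi)>0$, and at the point $\xi$,
\[
\max\Bigl\{\Bigl|\frac{\log H}N-\log w\Bigr|,\ \frac{FH}{NH}+\varrho\Bigr\}\le C\Bigl(\frac\sigma m+\frac1{m^2}\Bigr).
\]
\end{enumerate}
The constants $j_0$ and $C$ depend only on $n,J,C_0,R$.
\end{thm}

\begin{proof}
Condition \eqref{eq:corner} always holds with $p=0$ and $\sigma=C_0$. So we may assume $\sigma\le C_0$, and then $|p|\le2C_0$.

\emph{Step 1: construction.} Let $\varphi$ be the angle between $\theta$ and $\theta_0$, let $\Lambda=18JC_0$, and define
\begin{align*}
\cK(\xi,z)&=c_j\Bigl(\frac{\sin(j\varphi/2)}{j\sin(\varphi/2)}\cdot\frac{\sin j(r-r_0)}{j(r-r_0)}\Bigr)^{2k},\\
E(\xi,z)&=\Bigl(\frac{1+\theta\cdot\theta_0}2\Bigr)^l\exp\bigl(-\Lambda l\,[(r-r_0)^2+r^2|\theta-\theta_0|^2]\bigr),\\
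H(\xi)&=\int_X\cK\,E\,\ell_z[w_h](\xi)^N\,dz .
\end{align*}
Here $h$ is small and will be fixed in Step 2. The constant $c_j$ is chosen so that $\int\cK\,dz=1$; by symmetry it does not depend on $\xi$. Then $\cK\le Cj^n(1+jD)^{-2k}$, and $\cK\ge cj^n$ when $D\le1/j$. Consequently
\begin{equation}\label{eq:mom}
\int\cK\,(1+jD)^{2q+1}\,dz\le C .
\end{equation}

Fix $\xi$ with $|r|\le R$ and put $y(z)=\ell_z[w_h](\xi)/w_h(\xi)$. Apply \eqref{eq:support} at $(\gamma\xi,\gamma z)$ and average over $\gamma$. By Lemma~\ref{lem:avg}(b), for small $h$ this gives \eqref{eq:support} for $w_h$, with $1/(8J)$ in place of $1/(16J)$. Now use $w_h\ge1$ and the inequalities
\[
\tfrac12(1+\theta\cdot\theta_0)\le e^{-|\theta-\theta_0|^2/4},\qquad r_0^2|\theta-\theta_0|^2\le2r^2|\theta-\theta_0|^2+8(r-r_0)^2 .
\]
They yield
\begin{equation}\label{eq:damp}
E\max(1,|y|)^N\le1 .
\end{equation}
We also have $|y-1|\le CD$ and $0\le1-E\le CjD^2$.

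Let $I_i=\int\cK Ey^i\,dz$ for $i=N-1,N$. On $\{D\le1/j\}$ we have $Ey^i\ge c$. The set $\{y<0\}$ lies in $\{D\ge c\}$, where the mass of $\cK$ tends to $0$. Hence for large $j$,
\begin{equation}\label{eq:I}
c\le I_{N-1},I_N\le1 .
\end{equation}
So far no constant depends on a relation between $h$ and $j$.

\emph{Step 2: a positive functional.} Define
\[
\cT b=\int\cK\,E\,y^{N-1}\,\ell_z[b_h](\xi)\,dz ,
\]
and set $h=\Lambda_1/j$ with $\Lambda_1\ge1$. For $b\ge0$, Lemma~\ref{lem:avg}(c), \eqref{eq:mom} and \eqref{eq:damp} give
\[
|\cT b-I_{N-1}b_h(\xi)|\le C\Lambda_1^{-1}b_h(\xi).
\]
By \eqref{eq:I}, we can fix $\Lambda_1$ so large that $0\le\cT b\le2b_h(\xi)$ for all $b\ge0$. Together with parts (b) and (d) of Lemma~\ref{lem:avg}, this shows that for $|e|\le C$,
\begin{equation}\label{eq:T}
b(z)\le e\cdot(z-\xi)+CD(\sigma+D)\ \text{ a.e.}\quad\Longrightarrow\quad\cT b\le C'h(\sigma+h).
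\end{equation}

\emph{Step 3: the value.} Integrating \eqref{eq:corner} along geodesics gives
\[
w(z)=w(\xi)+p\cdot(z-\xi)+O(D(\sigma+D)).
\]
Therefore $|w_h(\xi)-w(\xi)|\le Ch(\sigma+h)$. Averaging \eqref{eq:corner} gives $|\nabla w_h(z)-p|\le C(\sigma+h+D)$, and so $|y-1|\le CD(\sigma+h+D)$. By \eqref{eq:damp} and \eqref{eq:mom},
\[
|I_N-1|\le\int\cK\,\bigl(N|y-1|+1-E\bigr)\,dz\le C(\sigma+h).
\]
Since $H(\xi)=w_h(\xi)^NI_N$ and $I_N\ge c$, the first estimate in (b) follows.

\emph{Step 4: the derivative.} Write $F(\xi)=(a,\vartheta)$. The field $Y(z)=(a,(\vartheta\theta^T-\theta\vartheta^T)\theta_0)$ generates a one-parameter subgroup $\gamma_\tau$, and $Y(\xi)=F(\xi)$. A change of variables gives
\[
H(\gamma_\tau\xi)=\int\cK(\xi,z)\,E(\gamma_\tau\xi,\gamma_\tau z)\,\ell_z[w_h\circ\gamma_\tau](\xi)^N\,dz .
\]
Differentiate at $\tau=0$. In $E$, only the factor $r^2$ varies, so the derivative of $E$ is $O(jD^2)E$. By Lemma~\ref{lem:avg}(a), $Yw_h=(Yw)_h$. Since $\cT w=w_h(\xi)I_N\ge c$, we obtain
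\[
\frac{FH(\xi)}{NH(\xi)}+\varrho(\xi)=\frac{\cT\bigl(Yw+\varrho(\xi)w\bigr)}{\cT w}+O(j^{-2}).
\]
The differential inequality for $w$ gives
\[
Yw+\varrho(\xi)w\le(Y-F)\cdot\nabla w+(\varrho(\xi)-\varrho)\,w\qquad\text{a.e.}
\]
Replacing $\nabla w$ by $p$ and $w$ by $w(\xi)$ changes the right side by $O(D(\sigma+D))$. What remains has bounded $C^{1,1}$ norm and vanishes at $\xi$, so it equals $e\cdot(z-\xi)+O(D^2)$. Now \eqref{eq:T} gives the second estimate in (b).

\emph{Step 5: analyticity.} We have $2m=N+2l$. With $x=r\theta$, the function $r\ell_z[w_h](\xi)$ is a polynomial in $(r,x)$, and so is $r^2|\theta-\theta_0|^2=2r^2-2r\,x\cdot\theta_0$. The remaining angular factors of $\cK E$ form a polynomial in $\theta\cdot\theta_0$ of degree at most $2l$. It is bounded by $1$ on $[-1,1]$, so its coefficients are at most $e^{Cj}$. Multiplication by $r^{2l}$ turns it into a polynomial in $(r,x)$.

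Thus the integrand of $r^{2m}H$ is entire in $(r,x)$. For complex $(r,x)$ in a fixed bounded set it is at most $e^{Cj}(1+|r_0|)^Ne^{-\Lambda lr_0^2/2}$ in modulus. Integration in $z$ proves (a).
\end{proof}

\section{Polynomial Lyapunov Functions}\label{sec:poly}

In this section $f$ is differentiable at $0$, the system is $(\mu,\delta)$-stable on $K$, and $\Omega$ is compact with $K\subset\Omega\subset\cA$. At the critical rate $\delta=\delta_*$ we will need the expansion
\begin{equation}\label{eq:taylor}
f(x)=Ax+f_2(x)+O(|x|^3),\qquad f_2\text{ a homogeneous quadratic polynomial map.}
\end{equation}

We start near the origin. As in~\cite{barvinok}, a supremum is replaced by an integral of high powers.

\begin{lem}\label{lem:local}
Suppose that $\delta<\delta_*$ or that \eqref{eq:taylor} holds. There are numbers $\omega_m\to1$ such that, for each $m\ge1$, some polynomial $v_0$ satisfies
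\[
|x|^{2m}\le v_0\le(\omega_m\|x\|_B)^{2m}\quad\text{and}\quad\cL v_0\le0\qquad\text{near }0 .
\]
\end{lem}

\begin{proof}
Split $x=x_c+x_s$ along the center and stable subspaces of $B$. Since $e^{tB}$ is bounded for $t\ge0$, its restrictions to the center subspace are dense in a compact group. Each element $g$ of this group is a limit of such restrictions with $t\to\infty$, so $|gx_c|\le\|x\|_B$. Using normalized Haar measure, define the form
\[
P(x)=\int|gx_c|^{2m}\,dg+\int_0^\infty|e^{tB}x|^{2m-2}\,|e^{tB}x_s|^2\,dt .
\]
Then $\nabla P\cdot Bx=-|x|^{2m-2}|x_s|^2$, and $P\le C\|x\|_B^{2m}$ with $C$ independent of $m$.

Let $|x|=1$ and $0<\eta<1/2$. If $|x_s|\le\eta$, then $|gx_c|\ge1-2\eta$ for $g$ near the identity. Otherwise $|e^{tB}x|\ge1-2\eta$ and $|e^{tB}x_s|\ge\eta/2$ for small $t$. In both cases $P(x)\ge c_\eta(1-2\eta)^{2m}$, with $c_\eta>0$ independent of $m$ and $x$. It therefore suffices to add higher order terms to $P$ so that $\cL$ of the sum is nonpositive near $0$, and then to multiply by $2/\min_{|x|=1}P$.

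For a form $Q$ of degree $2m+i$, Euler's identity gives
\[
\cL Q=\nabla Q\cdot Bx-i\delta Q+\nabla Q\cdot(f-Ax).
\]
If $\delta<\delta_*$, then $x_s=x$ and $\cL P=-|x|^{2m}+o(|x|^{2m})$, so nothing needs to be added. Under \eqref{eq:taylor}, put
\[
P_1=\int_0^\infty e^{-\delta t}(\nabla P\cdot f_2)(e^{tB}x)\,dt,\qquad P_2=\int_0^\infty e^{-2\delta t}|e^{tB}x|^{2m+2}\,dt .
\]
These forms satisfy $\nabla P_1\cdot Bx-\delta P_1=-\nabla P\cdot f_2$ and $\nabla P_2\cdot Bx-2\delta P_2=-|x|^{2m+2}$. Hence
\[
\cL(P+P_1+MP_2)\le(C-M+CM|x|)\,|x|^{2m+2},
\]
which is nonpositive near $0$ once $M>C$.
\end{proof}

Away from the origin, the natural Lyapunov function $\sup_te^{\delta t}|x(t)|$ need not be continuous when $f$ is only continuous. We regularize it by allowing jumps at a price. Chains of this kind are familiar from the smoothing theory of Lyapunov functions; see~\cite{fp}.

\begin{lem}\label{lem:chain}
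Let $S\subset\cA\setminus\{0\}$ be compact and nonempty, and let $\lambda>1$. There is a Lipschitz function $u:\R^n\to\R$ such that $u\ge\log|x|$ on $S$, $u\le\log(\lambda\mu|x|)$ on $S\cap K$, and $u(x(t))+\delta t$ is nonincreasing along solution arcs in $S$.
\end{lem}

\begin{proof}
A \emph{chain from $x$} is a finite sequence of solution arcs in $S$, possibly of zero duration. Its \emph{cost} is the distance from $x$ to the start of the first arc, plus the lengths of the jumps between consecutive arcs. The concatenated path differs from the Lipschitz path $x+\int f$ by at most the cost. By the Arzel\`a--Ascoli theorem, chains with bounded durations and costs tending to $0$ therefore have a subsequence converging to a solution arc in $S$.

There is a time $T_0$ for which no solution stays in $S$. So chains of duration $T_0$ cost at least some $c>0$, and chains of duration $t$ cost at least $c\lfloor t/T_0\rfloor$. Define
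\[
u_k(x)=\sup\{\log|y|+\delta t-k\cdot\text{cost}\},
\]
where the supremum is over chains from $x$, with duration $t$ and endpoint $y$. For large $k$, this function is finite and $k$-Lipschitz. Trivial chains give the lower bound. Prefixing an arc to a chain gives the monotonicity.

Suppose the upper bound failed for arbitrarily large $k$. The chains responsible would have bounded durations and costs tending to $0$. A limit would be a solution from $S\cap K$ with $e^{\delta t}|x(t)|\ge\lambda\mu|x(0)|$, which is impossible.
\end{proof}

We join the two functions by taking their minimum.

\begin{prop}\label{prop:exist}
Suppose that $\delta<\delta_*$ or that \eqref{eq:taylor} holds. For all $m\ge1$ and $\mu'>\omega_m\mu$, some polynomial certifies $(\mu',\delta)$ on $(K,\Omega)$ with order $2m$.
\end{prop}

\begin{proof}
Choose $\lambda>1$ with $\mu_1:=\lambda^3\omega_m\mu<\mu'$, and a compact neighborhood $\Omega'\subset\cA$ of $\Omega$. By compactness, there is $T$ such that $\max_{0\le t\le T}|e^{tB}x|>\|x\|_B/\lambda$ on the unit sphere. By \eqref{eq:lin}, there are $r_2>0$ and $c\in(0,1)$ such that every solution with $|x(0)|\le r_2$ satisfies
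\[
x(t)\in K\ \text{ and }\ |x(t)|\ge c|x(0)|\ \text{ on }[0,T],\qquad\max_{0\le t\le T}e^{\delta t}|x(t)|\ge\|x(0)\|_B/\lambda .
\]
We may assume that the inequalities of Lemma~\ref{lem:local} hold for $|x|\le r_2$. Below we use the identity $\cL(U^2)=2U\cL U-2m\delta U^2$.

Choose $M>0$ so that $U_0=v_0+Mv_0^2$ exceeds $(\mu_1|x|)^{2m}$ on $|x|=r_2$. Then choose $r_1<r_2$ so that $U_0<\lambda^{2m}v_0$ for $0<|x|\le r_1$. Apply Lemma~\ref{lem:chain} with $S=\{x\in\Omega':|x|\ge cr_1\}$, and set $U_1=(\lambda^2\omega_me^u)^{2m}$.

On $|x|=r_1$ we have $e^u\ge\|x\|_B/\lambda$, so $U_1>U_0$. On $S\cap K$ we have $U_1\le(\mu_1|x|)^{2m}$, so $U_1<U_0$ on $|x|=r_2$. Let $U$ equal $U_0$ for $|x|\le r_1$, equal $\min(U_0,U_1)$ for $r_1\le|x|\le r_2$, and equal $U_1$ elsewhere. Then $U$ is locally Lipschitz and is a polynomial near $0$. It satisfies $U\ge|x|^{2m}$ on $\Omega'$, $U\le(\mu_1|x|)^{2m}$ on $K$, and $\cL U\le0$ almost everywhere in the interior of $\Omega'$.

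For small $\eta>0$, the function $U+\eta U^2$ satisfies the three inequalities of a certificate for $(\mu',\delta)$, each with a margin that is a positive multiple of $|x|^{4m}$. Lemma~\ref{lem:soft} with $k=4m$ completes the proof.
\end{proof}

We turn to the degree. For the rest of this section, $f\in C^3$ and $\delta<\delta_*$. We first lift the system to the cylinder. Enlarge $\Omega$ so that it is forward invariant. Take a smooth $\chi:\R^n\to[0,1]$ with compact support in $\cA$ and with $\chi=1$ on $\Omega$. By cutting $f$ off outside a ball which contains all solutions from $\operatorname{supp}\chi$, we may assume that $f$ has compact support. Then $\bar f(r,\theta)=f(r\theta)/r$ extends to a $C^2$ function on $X$. Define
\[
F=\bigl(r\,\theta\cdot\bar f,\ \bar f-(\theta\cdot\bar f)\theta\bigr),\qquad
\rho=\chi(r\theta)(\delta+\theta\cdot\bar f)-(1-\chi(r\theta)).
\]
The map $(r,\theta)\mapsto r\theta$ carries $F$ to $f$. Let $\phi_t$ be the flow of $F$, let $g_t=\int_0^t\rho\circ\phi_\tau\,d\tau$, and let $\hat K=\{(r,\theta):r\theta\in K\}$. Both $\phi$ and $g$ are $C^2$ in $(t,\xi)$. Over $\Omega\setminus\{0\}$ we have $g_t=\log(e^{\delta t}|x(t)|/|x(0)|)$. By continuity,
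\[
g_t(0,\theta)=\log|e^{tB}\theta|,\qquad g_t\le\log\mu\ \text{ on }\hat K\quad(t\ge0).
\]
Moreover, for some $c_0>0$,
\begin{equation}\label{eq:drift}
g_t\le C-2c_0t\quad\text{on }X\quad(t\ge0).
\end{equation}
Near $r=0$, this holds because $\delta<\delta_*$. Any other orbit has $\rho=-1$ until its projection meets $\operatorname{supp}\chi$, and from there it reaches that neighborhood of $r=0$ in bounded time.

The next lemma constructs a Lyapunov function whose inequalities hold with a slack $s$. When $K$ is a ball, its corners have size only $O(\sqrt s)$. The underlying principle is that a subsolution is differentiable where it is tight and can be made strict elsewhere. We take it from weak KAM theory and Ilmanen's insertion lemma~\cite{bz,fz}.

\begin{lem}\label{lem:slack}
There are constants $T,C_0,\beta>0$, an integer $J$, and a function $s:X\to[0,1]$ with the following property. Put $\alpha=J/(J+1)$. For every sufficiently small $\nu>0$ there is $u:X\to\R$ such that:
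\begin{enumerate}
\item[(a)] $u\ge\beta s$ on $X$, and $u+\beta s\le\log\mu+T\nu$ on $\hat K$.
\item[(b)] $F$, $w=e^{u/\alpha}$ and $\varrho=(\rho+\beta s+\nu)/\alpha$ satisfy the hypotheses of Theorem~\ref{thm:approx}.
\item[(c)] If $K$ is a ball, then at every $\xi$, \eqref{eq:corner} holds for some $p$ with $\sigma=C_0(\sqrt{s(\xi)}+\sqrt\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $T$ with $C+c_0<c_0T$, for the constants in \eqref{eq:drift}. Define the compact set
\[
Z=\Bigl\{\bigl(\phi_\tau\xi,\sqrt{\log\mu-g_t(\xi)}\bigr):\xi\in\hat K,\ 0\le\tau\le t\le T\Bigr\}\subset\R^{n+2}.
\]
With $d_Z$ from (F3), let $s(\zeta)$ be the value of $d_Z^2/(1+d_Z^2)$ at $(\zeta,0)$. Then $s$ has finite $C^{1,1}$ norm and is comparable to $\min\{1,\dist((\zeta,0),Z)^2\}$. For $\beta+\nu\le c_0$ put
\[
\tilde g_t=\int_0^t(\rho+\beta s+\nu)\circ\phi_\tau\,d\tau,\qquad G_t=\tilde g_t+\beta s\circ\phi_t,\qquad u=\sup_{t\ge0}G_t .
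\]
We have $G_0=\beta s\ge0$, and $G_t<0$ for $t\ge T$. So $u$ is the maximum of the functions $G_t$, $0\le t\le T$, which are bounded in $C^{1,1}$ uniformly in $t,\beta,\nu$. The flow property gives
\begin{equation}\label{eq:dp}
\tilde g_\tau(\xi)+u(\phi_\tau\xi)=\sup_{t\ge\tau}G_t(\xi)\qquad(\tau\in\R).
\end{equation}

\emph{Proof of (a).} For $\xi\in\hat K$ and $0\le\tau\le t\le T$, the definition of $Z$ gives $s(\phi_\tau\xi)\le C(\log\mu-g_t(\xi))$. Hence, for small $\beta$,
\[
G_t(\xi)+\beta s(\xi)\le g_t(\xi)+C\beta(T+2)(\log\mu-g_t(\xi))+T\nu\le\log\mu+T\nu .
\]

\emph{Proof of (b).} The right side of \eqref{eq:dp} is nonincreasing in $\tau$, so $Fw+\varrho w\le0$ almost everywhere. Only \eqref{eq:support} remains. Where $w$ is differentiable, it has the same value and gradient as some $w_t=e^{G_t/\alpha}$ with $t\le T$, and $w_t\le w$ everywhere. So it suffices to prove \eqref{eq:support} for each $w_t$.

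Let $n_t(x)=|e^{tB}x|^{1+1/J}|x|^{-1/J}$. As $J\to\infty$, the Hessian of $n_t^2$ tends to the positive definite Hessian of $|e^{tB}x|^2$, uniformly for $|x|=1$ and $t\le T$. Fix $J$ so large that every $n_t$ is a norm. Regarding $n_t$ as a function of $\theta$, we then have $|\ell_z[n_t]|\le n_t$.

Write $w_t=n_t+e_t$ and let $\eta>0$. The functions $e_t$ are bounded in $C^{1,1}(X)$. If $\beta$, $\nu$ and $r_1$ are small and $|r_0|\le r_1$, then $e_t(r_0,\cdot)$ has $C^{1,1}(S^{n-1})$ norm at most $\eta$. Expanding first in $\theta$ and then in $r$ gives
\[
|\ell_z[e_t](\xi)-e_t(\xi)|\le C(\eta D^2+|r-r_0|D),\qquad|e_t(\xi)|\le\eta+C|r-r_0| .
\]
It follows that
\[
|\ell_z[w_t](\xi)|\le w_t(\xi)+C(\eta D^2+|r-r_0|D).
\]
Indeed, if $\ell_z[w_t](\xi)\ge0$, this follows from the first bound. Otherwise $D\ge c$, because $w_t\ge c$, and the second bound controls the additional term $2|e_t(\xi)|$. Since $|r-r_0|D\le\eta D^2+(r-r_0)^2/\eta$, a small $\eta$ gives \eqref{eq:support} for $|r_0|\le r_1$. We now fix $\eta$, $\beta$ and $r_1$. For $|r_0|>r_1$, the bound $|\ell_z[w_t](\xi)-w_t(\xi)|\le CD^2$ gives \eqref{eq:support} once $C_0$ is large.

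\emph{Proof of (c).} Let $(\zeta,\sqrt\Delta)\in Z$, with $\zeta=\phi_\tau\xi$ and $\Delta=\log\mu-g_t(\xi)$. We will find $p$ such that
\begin{equation}\label{eq:cu}
|\nabla u(z)-p|\le C(\sqrt{\Delta+\nu}+|z-\zeta|)\qquad\text{for almost all }z .
\end{equation}
Part (c) then follows by using a nearest point of $Z$, or $p=0$ if that point is at distance more than $1$, together with $\nabla w=w\nabla u/\alpha$. Since $u$ is Lipschitz, we need only prove \eqref{eq:cu} for small $\Delta$ and small $|z-\zeta|$.

Suppose that on a neighborhood of $\zeta$ of fixed size there is a function $b\ge u$, with bounded $C^{1,1}$ norm, such that $b(\zeta)\le u(\zeta)+C(\Delta+\nu)$. Apply (F2), in local coordinates, to each $b-G_{t'}$ with $0\le t'\le T$. This shows that near $\zeta$ the function $\sqrt{b-u}$ is uniformly Lipschitz and $|\nabla b-\nabla u|\le C\sqrt{b-u}$ almost everywhere. So \eqref{eq:cu} holds with $p=\nabla b(\zeta)$. It remains to construct $b$.

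First let $\mu>1$. We may assume $\beta<\frac12\log\mu$. Then, for some $\tau_0>0$, both $g_{t'}$ and $G_{t'}$ are at most $\log\mu$ when $-\tau_0\le t'\le0$. By (a) and \eqref{eq:dp},
\begin{equation}\label{eq:barrier}
u(\phi_{\tau'}\xi')\le\log\mu+T\nu-\tilde g_{\tau'}(\xi')\qquad(\xi'\in\hat K,\ \tau'\ge-\tau_0).
\end{equation}
At $(\xi',\tau')=(\xi,\tau)$ the two sides differ by at most $\Delta+T\nu$, because $G_t\ge g_t$. Write $\xi=(r,\theta)$. If $|r|$ is at most half the radius of $K$, keep $\tau'=\tau$ and let $\xi'$ vary near $\xi$. The right side of \eqref{eq:barrier}, as a function of $\phi_\tau\xi'$, is the required $b$.

For larger $|r|$ we use the spheres which make up $K$. We have $g_{t'}(r,\theta')\le\log\mu$ for all $\theta'$ and all $t'\ge-\tau_0$. So (F2) gives $|\partial_tg_t(\xi)|+|\nabla_\theta g_t(\xi)|\le C\sqrt\Delta$. The identity $Fg_t=\partial_tg_t-\rho$ then yields
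\[
\delta+(\theta\cdot\bar f)(1+r\,\partial_rg_t)=O(\sqrt\Delta)\qquad\text{at }\xi .
\]
Since $\delta>0$ and $\Delta$ is small, $|\theta\cdot\bar f(\xi)|\ge c$. Thus $F$ is uniformly transverse at $\xi$ to $\{r\}\times S^{n-1}$. The map $(\theta',\tau')\mapsto\phi_{\tau'}(r,\theta')$ is therefore a $C^2$ chart, with uniform bounds, of a neighborhood of $\zeta$ of fixed size. In this chart, the right side of \eqref{eq:barrier} is again the required $b$.

Finally let $\mu=1$. Then $\rho\le0$ on $\hat K$, so $\hat K$ is forward invariant and $|r|$ decreases at a definite speed near its boundary. Also $\zeta\in\hat K$ and $\hat K\times\{0\}\subset Z$. An orbit starting at a small distance $D$ from $\hat K$ enters $\hat K$ within time $CD$. Until then, $\rho\le CD$ and $s\le CD^2$. Hence $u\le C(\nu+D^2)$ at the starting point, and we may take $b(z)=C(\nu+|z-\zeta|^2)$.
\end{proof}

The approximation error $\sqrt s/m$ can now be paid for out of the slack.

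\begin{prop}\label{prop:degree}
Let $f\in C^3$ and $\delta<\delta_*$. For all large $d$, some polynomial of degree at most $d$ certifies $(\mu+C/d,\delta)$ on $(K,\Omega)$. If $K$ is a ball, then $C/d$ can be replaced by $C/d^2$.
\end{prop}

\begin{proof}
Take $R\ge1$ with $\Omega\subset\{|x|\le R\}$, and apply Theorem~\ref{thm:approx} to the data from Lemma~\ref{lem:slack}. If $K$ is a ball, the error in Theorem~\ref{thm:approx}(b) is at most
\[
C\Bigl(\frac{\sqrt s+\sqrt\nu}m+\frac1{m^2}\Bigr)\le\beta s+\frac\nu4+\frac{C'}{m^2},
\]
where $C'$ does not depend on $\nu$. In this case take $\nu=4C'/m^2$. For general $K$, the error is at most $C'/m$, and we take $\nu=2C'/m$. In both cases the error is at most $\beta s+\nu/2$. Since $N=2\alpha m$, we get for $|r|\le R$
\[
\Bigl|\frac{\log H}{2m}-u\Bigr|\le\beta s+\frac\nu2,\qquad FH+2m\rho H\le-m\nu H .
\]

Define
\[
V(x)=\tfrac12\bigl(\cH(\sqrt{x\cdot x},x)+\cH(-\sqrt{x\cdot x},x)\bigr).
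\]
This function is entire, and $|V|\le e^{Cm}$ on the complex ball $|x|\le4R$. For real $x=r\theta$ it equals $\frac12r^{2m}(H(\xi)+H(-\xi))$. Over $\Omega$ we have $\cL(r^{2m}H)=r^{2m}(FH+2m\rho H)$. Using Lemma~\ref{lem:slack}(a), we conclude that
\[
V\ge e^{-m\nu}|x|^{2m}\ \text{ and }\ \cL V\le-m\nu V\ \text{ on }\Omega,\qquad V\le\mu^{2m}e^{(2T+1)m\nu}|x|^{2m}\ \text{ on }K .
\]

By Cauchy's estimates, the homogeneous Taylor terms of $V$ satisfy $|V_i|+|x||\nabla V_i|\le2e^{Cm}(|x|/2R)^i$. Let $v$ be the Taylor polynomial of degree $C_1m$. If the constant $C_1$ is large enough, then
\[
|V-v|+|\cL V-\cL v|\le e^{-m}|x|^{2m}\qquad\text{on }\Omega .
\]
We have $c/m\le m\nu\le C$. So for large $m$, the polynomial $e^{2m\nu}v$ certifies $(\mu e^{(T+2)\nu},\delta)$. Since $m$ ranges over all large multiples of a fixed integer, the result follows.
\end{proof}

\section{Lyapunov Stability}\label{sec:stab}

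We now collect the preceding results into a converse theorem.

\begin{thm}\label{thm:main}
Let $f:\R^n\to\R^n$ be continuous, and differentiable at $0$. Suppose that $\dot x=f(x)$ is $(\mu,\delta)$-stable on a compact neighborhood $K$ of the origin. Let $\Omega$ be any compact set with $K\subset\Omega\subset\cA$.
\begin{enumerate}
\item[(i)] Suppose that $\delta<\delta_*$, or that $f$ has the expansion \eqref{eq:taylor}. Then for every $\epsilon>0$ there are an integer $m\ge1$ and a polynomial $v$ such that
\begin{align*}
v(x)\ge|x|^{2m},\quad\nabla v(x)\cdot f(x)&\le-2m\delta\,v(x)&&\text{on }\Omega,\\
v(x)&\le(\mu+\epsilon)^{2m}|x|^{2m}&&\text{on }K .
\end{align*}
If $\epsilon$ is large enough, one can take $m=1$.
\item[(ii)] Suppose that $f\in C^3$ and $\delta<\delta_*$. Then for $0<\epsilon\le1$, the polynomial can be chosen with
\[
\deg v\le C\epsilon^{-1/2}\ \text{ if $K$ is a ball},\qquad\deg v\le C\epsilon^{-1}\ \text{ in general},
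\]
where $C$ does not depend on $\epsilon$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is Proposition~\ref{prop:exist} together with $\omega_m\to1$. Part (ii) is Proposition~\ref{prop:degree}.
\end{proof}

Every $C^{2,1}$ field satisfies \eqref{eq:taylor}, so (i) applies at every admissible rate to all systems considered in~\cite{peet}. Moreover, $\delta<\delta_*$ can always be arranged by lowering $\delta$ slightly. The case $m=1$ therefore gives the conclusion of~\cite{peet} for every continuous field which is differentiable at the origin.

The order $2m$ must be allowed to grow, even for linear systems. Suppose $f(x)=Ax$, $\delta<\delta_*$, and $\mu=\max_{t\ge0,\,|x|=1}|e^{tB}x|>1$. If one order served for all $\epsilon$, the lowest homogeneous parts of the certificates would accumulate at a form $P$ certifying $(\mu,\delta)$. Along a solution attaining $\mu$, the analytic function $P(e^{tB}x)$ would be constant and positive on an interval. This is impossible, since it tends to $0$.

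The next result shows that the smoothness conditions in (i) are sharp. A Lipschitz example can also be obtained by rescaling the homogeneous field of Liu and Fitzsimmons~\cite{liu}; we give a direct one.

\begin{prop}\label{prop:reg}
(a) There is a globally Lipschitz, globally exponentially stable planar system for which no polynomial $v$ with $v(0)=0$ satisfies $v>0$ and $\nabla v\cdot f\le0$ on a punctured neighborhood of $0$.

(b) For $0<a<1$, the $C^{2,a}$ system $\dot x=-x+x|x|^{1+a}$ is $(\mu,1)$-stable on $[-\frac12,\frac12]$ for some $\mu$. No polynomial certifies $(\mu',1)$ for any $\mu'$.
\end{prop}

\begin{proof}
(a) Let $y_k=(2^k,0)$ for $k\in\mathbb Z$. Twisting each of the disjoint discs $|y-y_k|<2^{k-2}$ by a half turn gives a diffeomorphism $\Phi$ of $\R^2\setminus\{0\}$ with $\Phi(2y)=2\Phi(y)$, $\Phi(y_k)=y_k$ and $\Phi'(y_k)=-I$. Define $f(\Phi(y))=-\Phi'(y)y$ and $f(0)=0$. By the scaling symmetry, $f$ is globally Lipschitz and $|\Phi(y)|$ is comparable to $|y|$. The solutions are $\Phi(e^{-t}y)$, so the system is globally exponentially stable. On the other hand, $f(y_k)=y_k$. A positive definite polynomial has $\partial_1v(x_1,0)>0$ for small $x_1>0$, so $\nabla v\cdot f>0$ at $y_k$ for all sufficiently negative $k$.

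(b) We have $|x(t)|\le e^{-t/2}|x(0)|$. So $\int_0^\infty|x|^{1+a}\,dt$ is bounded, which gives $(\mu,1)$-stability. A certificate has the form $v=cx^{2m}(1+bx+O(x^2))$ with $c>0$. Then
\[
\cL v/v=-bx+2m|x|^{1+a}+O(x^2),
\]
which is positive for small $x\ne0$ with $bx\le0$.
\end{proof}

Finally, the exponent $1/2$ in (ii) is optimal, even for polynomial fields in the plane. In particular, $\epsilon=0$ is not allowed in (i). The example forces the second derivative of any optimal Lyapunov function to jump.

\begin{prop}\label{prop:lower}
There is a polynomial field on $\R^2$ with $\delta_*>1$ which leaves the unit disc $K$ forward invariant, is $(\mu,1)$-stable on $K$ for some $\mu>1$, and has the following property. If a polynomial of degree $d$ certifies $(\mu e^\epsilon,1)$ on $(K,K)$, with any order and with $\epsilon\ge0$, then $\epsilon\ge c/d^2$.
\end{prop}

\begin{proof}
\emph{Step 1: a smooth model.} Use coordinates $x=e^{-\tau}(\cos\theta,\sin\theta)$ with $\tau\ge0$. Put $q=\sin\theta$, $\Theta=\sin^4(\theta/2)$, $\psi=-\frac\pi2\cos\tau$, and
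\[
\Gamma(\tau,\theta)=\tfrac12(1-q^2)\sin\psi+q\cos\psi .
\]
The amplitude of this sinusoid in $\psi$ is $\frac12(1+q^2)$, and $|\psi|\le\pi/2$. It follows that
\[
\max_\tau\Gamma=\tfrac12(1+q|q|),\qquad\min_\tau\Gamma=\tfrac12(-1+q|q|).
\]
These values are attained at points $\tau_+\in[\pi/2,\pi]$ and $\tau_-\in[0,\pi/2]$, with $\pi-\tau_+$ and $\tau_-$ both $O(|q|^{1/2})$.

Take a smooth $\chi(\tau)\in[0,1]$ which is $1$ for $\tau\le4$ and $0$ for $\tau\ge5$. Take a smooth $\omega(\tau)$ with $\omega=0$ for $\tau\le4$, $0<\omega'\le\frac12$ for $\tau>4$, and $\omega'=\frac12$ for $\tau\ge5$. Let
\[
G=a(1-\Theta)\chi\Gamma-\omega ,
\]
where $a>0$ is so small that $1+\partial_\tau G>0$. The range of $\Gamma(\cdot,\theta)$ is an interval of length $1$ containing $0$. So $G(\tau',\theta)-G(\tau,\theta)\le a$ for $0\le\tau\le\tau'$ and $|\theta|\le\pi$, with equality only at $(\tau,\tau',\theta)=(0,\pi,0)$. The difference is analytic near that point. By the \L ojasiewicz inequality for an isolated zero of an analytic function, there is an integer $k\ge8$ such that
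\begin{equation}\label{eq:loj}
a-G(\tau',\theta)+G(\tau,\theta)\ge c\,|(\tau,\tau'-\pi,\theta)|^k\qquad(0\le\tau\le\tau'\le5,\ |\theta|\le\pi).
\end{equation}

\emph{Step 2: a polynomial field.} For a positive $\lambda\in C^k(K)$, define
\[
G_\lambda(\tau,\theta)=G(\pi/2,\theta)+\int_{\pi/2}^\tau(1/\lambda-1)\,d\tau' .
\]
Along solutions of $\dot x=-\lambda(x)x$, the angle is constant, $\tau$ increases, and $t+\log|x|-G_\lambda$ is constant. The function $\lambda_0=1/(1+\partial_\tau G)$ is smooth on $K$, equals $2$ for $\tau\ge5$, and has $G_{\lambda_0}=G$.

Consider the smooth map which sends $\lambda$ to the Taylor coefficients of order less than $k$ of $G_\lambda$ at $(0,0)$ and $(\pi,0)$. Its derivative at $\lambda_0$ is onto. Indeed, let $E$ be smooth, have prescribed coefficients at these points, and vanish near $\tau=\pi/2$ and for large $\tau$. Then the variation $-\lambda_0^2\partial_\tau E$ of $\lambda$ produces the variation $E$ of $G_\lambda$.

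By (F1), the derivative is already onto when restricted to some finite-dimensional space of polynomials. Approximate $\lambda_0$ by a polynomial, and correct it within this space using the implicit function theorem. This gives polynomials $\lambda$, arbitrarily close to $\lambda_0$ in $C^k$, for which $G_\lambda-G$ vanishes to order $k$ at both points.

For such a $\lambda$ close enough to $\lambda_0$, \eqref{eq:loj} holds for $G_\lambda$ with $c/2$. Also $\lambda>1$ for $\tau\ge5$, so $G_\lambda$ decreases in $\tau$ there. Hence $f=-\lambda x$ is $(\mu,1)$-stable on $K$ with $\mu=e^a$, and $\delta_*=\lambda(0)>1$. Since $k\ge8$,
\begin{equation}\label{eq:pm}
G_\lambda(\tau_\pm,\theta)=\tfrac a2(\pm1+q|q|)+O(\Theta),\qquad G_\lambda(\pi/2,\theta)=aq+O(\Theta).
\end{equation}

\emph{Step 3: the lower bound.} Let $v$ be a certificate of degree $d$ and order $2m\le d$. We may assume $\epsilon\le d^{-2}$. The function $y=\frac1{2m}\log(v/|x|^{2m})$ takes values in $[0,a+\epsilon]$, and $y+G_\lambda$ is nonincreasing in $\tau$. Compare its values at $\tau_-\le\pi/2\le\tau_+$ and use \eqref{eq:pm}. With $q_-=\max(-q,0)$, this gives
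\[
\bigl|y(\pi/2,\theta)-\tfrac a2(1-q)^2+aq_-^2\bigr|\le\epsilon+C_1\Theta .
\]
The function $e^{2my(\pi/2,\theta)}$ is a trigonometric polynomial of degree at most $d$, bounded by $e^{Cd}$. Therefore
\[
S(\theta)=e^{2my(\pi/2,\theta)}\exp\bigl(-ma(1-q)^2-2mC_1\Theta\bigr)-1
\]
is entire, and $|S|\le e^{Cd}$ for $|\operatorname{Im}\theta|\le1$. For real $\theta$ we have $S=e^{2m\vartheta}-1$, where $\vartheta\le\epsilon$ and $\vartheta=-aq_-^2+O(\epsilon+\theta^4)$. In particular, $|S|\le Cm(d^{-2}+\theta^2)$ on $\R$.

Apply the three-lines theorem to $S(\theta)/(m(\theta\pm i/d)^2)$ on the strips $0\le\pm\operatorname{Im}\theta\le1$. It gives $|S|\le Cm/d^2$ on the complex disc $|\theta|\le1/d$. By Cauchy's estimate, $|S'''|\le Cmd$ for $|\theta|\le1/(2d)$. So for $0<t\le1/(4d)$,
\[
|S(2t)-3S(t)+3S(0)-S(-t)|\le Cmd\,t^3 .
\]
By the formula for $\vartheta$, the same third difference equals $2mat^2+O(m\epsilon+md\,t^3)$. Thus $t^2\le C(\epsilon+d\,t^3)$. Taking $t$ to be a small fixed multiple of $1/d$ gives $\epsilon\ge c/d^2$.
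\end{proof}

\section{Conclusion}

On bounded regions, restricting attention to polynomial Lyapunov functions costs nothing in the decay rate and arbitrarily little in the overshoot. Below the critical rate $\delta_*$, differentiability at the equilibrium is the only smoothness required beyond continuity. At the critical rate, the threshold in the H\"older scale is $C^{2,1}$. For $C^3$ fields on a ball and rates below $\delta_*$, the worst-case error in the overshoot at degree $d$ has order exactly $d^{-2}$.

Some questions remain open. We have no degree bound at $\delta=\delta_*$, where we prove only existence. We do not know whether the order $d^{-1}$ is optimal for general sets of initial states. Our bounds concern the Lyapunov function itself, and do not control the degrees of sum-of-squares multipliers used to verify its inequalities.

\end{document}
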